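\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\BS}{\mathcal{B}\Sigma}
\newcommand{\sA}{\mathfrak{A}}
\newcommand{\sB}{\mathfrak{B}}
\newcommand{\sC}{\mathfrak{C}}
\newcommand{\sD}{\mathfrak{D}}
\newcommand{\sG}{\mathfrak{G}}
\newcommand{\sM}{\mathfrak{M}}
\newcommand{\sN}{\mathfrak{N}}
\newcommand{\sP}{\mathfrak{P}}
\newcommand{\sU}{\mathfrak{U}}
\newcommand{\sV}{\mathfrak{V}}
\newcommand{\sW}{\mathfrak{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Own}{\mathsf{Own}}
\newcommand{\Odd}{\mathsf{Odd}}
\newcommand{\Dead}{\mathsf{Dead}}
\newcommand{\Brk}{\mathsf{Break}}
\newcommand{\Open}{\mathsf{Open}}
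\newcommand{\Live}{\mathsf{Live}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\King}{\mathsf{King}}
\newcommand{\supp}{\mathrm{supp}}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}

\title{On the quantifier alternation level\\ of $\FO^2$-definable classes of structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a sentence of the two-variable fragment $\FO^2$ of first-order logic, we ask how many quantifier blocks are needed to express it on arbitrary relational structures, when any number of variables may be used. We show that this number is not computable, and for sentences without equality we determine exactly which levels of the alternation hierarchy are decidable. Membership and separation are decidable up to $\Sigma_3$ and $\Pi_3$. Membership is undecidable for the Boolean closure of $\Sigma_3$ and for every level above it. The algorithms rely on regular languages that describe chains of models. The undecidability proof is a reduction from the domino problem.
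\end{abstract}

The number of alternations between existential and universal quantifiers is a basic measure of the complexity of a first-order property. A formula gives an upper bound on this number, but an equivalent formula may do much better. The \emph{membership problem} for a level of the alternation hierarchy asks whether a given property can be defined at that level.

On finite words, this problem has been studied for half a century, and the two-variable fragment $\FO^2$ has been an important test case. Th\'erien and Wilke \cite{TW} showed that $\FO^2[<]$ defines the languages that are both $\Sigma_2$ and $\Pi_2$. Kufleitner and Weil \cite{KW} counted alternations inside $\FO^2[<]$ and computed the level of a language up to one unit. The exact level was then computed in \cite{KW2} and by Krebs and Straubing \cite{KS}. For the hierarchy with unrestricted variables, Place and Zeitoun settled several low levels \cite{PZ,PZ2}, and a recent preprint announces that all levels are decidable \cite{DD}.

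In this paper we leave words for arbitrary relational structures, finite or infinite. There, membership is undecidable for general first-order sentences, simply because satisfiability is. The question is meaningful for a decidable fragment such as $\FO^2$ \cite{Mortimer,GKV}. Its first level is easy: by the \L o\'s--Tarski theorem, equivalence to a $\Sigma_1$-sentence means preservation under extensions, and this reduces to an instance of $\FO^2$-satisfiability. The preservation theorems for higher levels involve infinite chains or elementary embeddings \cite{Keisler,CK}, and they give no such reduction.

We settle the problem at every level. Write $\BS_n$ for the Boolean closure of $\Sigma_n$, and $\Delta_n$ for $\Sigma_n\cap\Pi_n$. For $\FO^2$-sentences without equality, the status of membership is as follows (Theorem~\ref{thm: main}):
$$\underbrace{\Delta_1,\ \Sigma_1,\ \BS_1,\ \Delta_2,\ \Sigma_2,\ \BS_2,\ \Delta_3,\ \Sigma_3}_{\text{decidable}},\quad
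\underbrace{\BS_3,\ \Delta_4,\ \Sigma_4,\ \BS_4,\ \ldots}_{\text{undecidable}}$$
and $\Pi_n$ behaves like $\Sigma_n$. The negative half holds a fortiori when equality is allowed in the input. Our proof of the positive half uses its absence.

For the positive half (Section~\ref{sec: decidable}), we show that two sentences cannot be separated exactly when a certain language of finite words, called a \emph{certificate}, exists. The theorems of Ramsey and Higman let us take this language regular. For the negative half (Section~\ref{sec: undecidable}), we construct a sentence asserting that some element is a \emph{king}. If this sentence is not in $\BS_3$, then any king can be deposed in an extension and restored in a further extension. Restorations can be performed at two different levels of the hierarchy, and combining them produces a grid.

The closest earlier results on arbitrary structures restrict the signature or the variables of the sentence sought, rather than its quantifier prefix. Jung and Wolter \cite{JW} showed that the existence of $\FO^2$-interpolants is decidable. Conservative extension is undecidable in $\FO^2$ \cite{JLMSW}, and Kuijer, Tan, Wolter and Zakharyaschev \cite{KTWZ} studied separation and definability in the presence of counting quantifiers.

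Several ideas below are borrowed. Alternating chains of extensions go back to Keisler \cite{Keisler}, and the use of separation and chains to decide membership follows Place and Zeitoun \cite{PZ}. Hiding a predicate under quantifiers is a technique of Marker \cite{Marker}. Kontchakov, Kurucz and Zakharyaschev \cite{KKZ} used the worlds of a Kripke model as a substitute for a third variable, and our kings play a similar role. The proofs do not depend on the decidability results for words mentioned above.

\section{Alternation levels and chains of structures}

\subsection{Membership and separation}

Signatures consist of finitely many unary and binary relation symbols, and structures are non-empty. A formula is in $\Sigma_n$ (resp.\ $\Pi_n$) if it is equivalent to a prenex formula with $n$ possibly empty blocks of quantifiers, the first being existential (resp.\ universal). These formulas may use equality and any number of variables. From now on, $\FO^2$ denotes the set of formulas \emph{without equality} whose only variables are $x$ and $y$.

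Let $\mathcal C$ be a class of sentences. We say that $\phi$ is \emph{$\mathcal C$-separable} from $\psi$ if some $\sigma\in\mathcal C$ satisfies $\phi\models\sigma$ and $\sigma\models\neg\psi$. The \emph{separation problem} for $\mathcal C$ asks this of two given $\FO^2$-sentences. The \emph{membership problem} is the case $\psi=\neg\phi$.

\subsection{Extensions that preserve $\Sigma_k$-formulas}

We write $\equiv$ for elementary equivalence and $\prec$ for elementary extension. For $k\ge1$, we write $\sA\le_k\sB$ if $\sA$ is a substructure of $\sB$ and every $\Sigma_k$-formula with parameters that holds in $\sA$ also holds in $\sB$. In that case $\Pi_k$-formulas pass from $\sB$ down to $\sA$, and $\Sigma_{k-1}$-formulas have the same value in both. The relation $\le_k$ is transitive, and $\le_1$ is the substructure relation. The following facts are classical \cite{CK}.

\begin{lem}\label{lem: classical}
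Let $k\ge1$.
\begin{enumerate}[\rm(1)]
\item Let $\mathcal C$ be $\Sigma_k$ or $\BS_k$. Then $\phi$ is not $\mathcal C$-separable from $\psi$ if and only if there are $\sA\models\phi$ and $\sB\models\psi$ such that every $\mathcal C$-sentence true in $\sA$ is true in $\sB$.
\item If every $\Sigma_k$-sentence true in $\sA$ is true in $\sB$, then $\sA\le_k\sB'$ for some $\sB'\equiv\sB$.
\item If $\sA\le_{k+1}\sB$, then $\sB\le_k\sC$ for some $\sC\succ\sA$. Given an expansion $\sA^+$ of $\sA$, we may take $\sC$ to be the reduct of an elementary extension of $\sA^+$.
\item If $\sC$ is the union of a chain $\sC_1\le_k\sC_2\le_k\cdots$, then $\sC_r\le_k\sC$ for each $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows from compactness, since $\mathcal C$ is closed under conjunction and disjunction. For (2), apply compactness to the theory of $\sB$ together with the $\Sigma_k$-formulas with parameters true in $\sA$. For (3), apply it to the elementary diagram of $\sA^+$ together with the $\Sigma_k$-formulas with parameters true in $\sB$. A finite part is satisfiable in $\sA^+$ because $\sA$ and $\sB$ agree on $\Sigma_k$-formulas. Statement (4) is proved by the usual induction on formulas.
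\end{proof}

Let $\phi,\psi_0,\psi_1$ be sentences, and let $\psi_r$ stand for $\psi_{r\bmod 2}$. A \emph{$k$-chain for $(\phi,\psi_0,\psi_1)$} is a chain $\sC_1\le_k\sC_2\le_k\cdots$ such that $\sC_r\models\psi_r$ for each $r$, and whose union satisfies $\phi$.

\begin{prop}\label{prop: chains}
Let $k\ge1$.
\begin{enumerate}[\rm(1)]
\item $\phi$ is not $\Sigma_{k+1}$-separable from $\psi$ if and only if there is a $k$-chain for $(\phi,\psi,\psi)$.
\item $\psi_0$ is not $\BS_k$-separable from $\psi_1$ if and only if there is a $k$-chain for $(\top,\psi_0,\psi_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem: classical}(4), a $\Sigma_{k+1}$-sentence true in the union of a $k$-chain is true in every term containing its witnesses. Moreover, the value of a $\BS_k$-sentence is eventually constant along a $k$-chain. So in both cases a chain excludes a separator.

If $\phi$ is not $\Sigma_{k+1}$-separable from $\psi$, take $\sA_1\models\phi$ and $\sB\models\psi$ as in Lemma~\ref{lem: classical}(1). Statements (2) and (3) of that lemma give, for each $r$, structures $\sA_r\le_{k+1}\sC_r\le_k\sA_{r+1}$ with $\sC_r\equiv\sB$ and $\sA_r\prec\sA_{r+1}$. The union of the $\sC_r$ is that of the elementary chain $(\sA_r)_r$, so it satisfies $\phi$.

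In the second case, some models of $\psi_0$ and $\psi_1$ satisfy the same $\Sigma_k$-sentences, and we apply Lemma~\ref{lem: classical}(2) in each direction in turn.
\end{proof}

\section{The decidable levels}\label{sec: decidable}

This section establishes the following result.

\begin{thm}\label{thm: decidable}
Separation of $\FO^2$-sentences is decidable for $\Sigma_n$ and $\Pi_n$ if $1\le n\le3$, and for $\BS_n$ if $1\le n\le2$.
\end{thm}

We fix $\FO^2$-sentences $\phi,\psi_0,\psi_1$. All $k$-chains below are for this triple.

\subsection{Labels and profiles}

We use Scott's normal form \cite{GKV}. For $\chi\in\{\phi,\psi_0,\psi_1\}$, one can compute a sentence
$$\forall x\forall y\,\alpha\ \wedge\ \bigwedge_j\forall x\exists y\,\beta_j$$
with additional unary symbols, where $\alpha$ and the $\beta_j$ are quantifier-free and without equality, such that the models of $\chi$ are the reducts of its models. We call the $\beta_j$ the \emph{demands} of $\chi$.

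A \emph{label} is an atomic $1$-type in the enlarged signature. A \emph{$\chi$-labeling} of a structure is an assignment of labels that expands it to a model of the normal form. An \emph{edge} is a truth assignment to the atoms in $x,y$ of the original signature, equality excluded. Every pair of elements of a structure, distinct or not, has an edge. Consider labels $\ell,\ell'$ and an edge $\tau$. The triple $(\ell,\tau,\ell')$ is \emph{$\chi$-legal} if $\tau$ agrees with $\ell$ at $x$ and with $\ell'$ at $y$, and the resulting type satisfies $\alpha(x,y)$, $\alpha(y,x)$, $\alpha(x,x)$ and $\alpha(y,y)$.

A \emph{profile} is a tuple $p=(a,b,l_0,l_1)$ of labels. It describes an element of a term of a chain: $a$ is its label in the union, $b$ its label in the current term, and $l_0$, $l_1$ its labels in the later even and odd terms. Reading indices modulo $2$, we put
$$p^{(r)}=(a,l_r,l_0,l_1).$$
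A triple $(p,\tau,p')$ is \emph{$r$-legal} if its four components are respectively $\phi$-legal, $\psi_r$-legal, $\psi_0$-legal and $\psi_1$-legal. In that case $(p^{(s)},\tau,p'^{(s)})$ is $s$-legal for every $s$. Such a triple \emph{meets} a demand of $\phi$ if its $a$-component satisfies it, and it meets a demand of $\psi_r$ if its $b$-component does.

In an arbitrary chain, the labels of an element need not stabilize. The next lemma remedies this.

\begin{lem}\label{lem: steady}
If a $k$-chain exists, then there are structures $\sM_1\le_k\sM_2\le_k\cdots$ and maps $p_r$ from $\sM_r$ to profiles such that, for each $r$ and each $x\in\sM_r$:
\begin{enumerate}[\rm(1)]
\item for each $y\in\sM_r$, the profiles $p_r(x)$, $p_r(y)$ and the edge of $(x,y)$ form an $r$-legal triple;
\item $p_{r+1}(x)=p_r(x)^{(r+1)}$;
\item each demand of $\psi_r$ is met by a pair $(x,y)$ in $(\sM_r,p_r)$, and each demand of $\phi$ is met by a pair $(x,y)$ in $(\sM_{r+1},p_{r+1})$.
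\end{enumerate}
\end{lem}

\begin{proof}
Let $(\sC_s)_s$ be a $k$-chain with union $\sC$. Choose a $\phi$-labeling $a$ of $\sC$ and a $\psi_s$-labeling $\lambda_s$ of each $\sC_s$. For $i=0,1$, let $\mathcal U_i$ be a non-principal ultrafilter containing the integers of parity $i$, and let $l_i(x)$ be the limit of $\lambda_s(x)$ along $\mathcal U_i$. Under $l_i$, all pairs of elements of $\sC$ are $\psi_i$-legal. Put $\sC^+=(\sC,a,l_0,l_1)$.

Fix $i$. Let $(\sP,b)$ be the ultraproduct of the $(\sC_s,\lambda_s)$, and $\sD^+$ the ultrapower of $\sC^+$, both along $\mathcal U_i$. Lemma~\ref{lem: classical}(4) and \L o\'s's theorem show that
$$\sC\le_k\sP\le_k\sD,\qquad \sC^+\prec\sD^+,$$
and that $b$ is a $\psi_i$-labeling of $\sP$ which agrees with $l_i$ on $\sC$. Once the three domains are named by predicates, these properties are expressed by a set of first-order sentences. By compactness, every structure elementarily equivalent to $\sC^+$ has an elementary extension which is the bottom of such a triple.

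Using this for $i=1,0,1,\ldots$, we obtain $\sC^+=\sN^+_0\prec\sN_1^+\prec\cdots$ and structures $\sN_{r-1}\le_k\sM_r\le_k\sN_r$, where $\sM_r$ has a $\psi_r$-labeling $b_r$ that agrees with $l_r$ on $\sN_{r-1}$. Let $p_r(x)=(a(x),b_r(x),l_0(x),l_1(x))$, with $a,l_0,l_1$ taken in $\sN_r^+$. Property (1) and the first half of (3) are immediate. The others follow from $\sM_r\subseteq\sN_r\subseteq\sM_{r+1}$.
\end{proof}

\subsection{Certificates}

We consider non-empty words over the alphabet of profiles. If $u$ has length $r$ and last letter $p$, we let $u^+=u\,p^{(r+1)}$. If $u$ and $v$ have the same length, the triple $(u,\tau,v)$ is \emph{legal} when $(u[s],\tau,v[s])$ is $s$-legal at every position $s$. Note that the same edge is used at all positions, and that $(u^+,\tau,v^+)$ is then legal too. A legal triple meets a demand if it does so at its last position.

A \emph{certificate} is a non-empty language $\calL$ with the following properties.
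\begin{enumerate}[(L1)]
\item $\calL$ is closed under taking non-empty prefixes and under $u\mapsto u^+$.
\item If $u,v\in\calL$ have the same length, then $(u,\tau,v)$ is legal for some $\tau$.
\item Let $u\in\calL$ have length $r$. Each demand of $\psi_r$ is met by a legal triple $(u,\tau,v)$ with $v\in\calL$. Each demand of $\phi$ is met by a legal triple $(u^+,\tau,v)$ with $v\in\calL$.
\end{enumerate}

\begin{prop}\label{prop: certificate}
A $2$-chain exists if and only if a certificate exists.
\end{prop}

\begin{proof}
Suppose that a $2$-chain exists, and take $(\sM_r,p_r)$ from Lemma~\ref{lem: steady}. We assign to each $x\in\sM_r$ a word $w_r(x)$ of length $r$, so that all pairs of elements yield legal triples. Let $w_1=p_1$. The map $w_r$ has finite range, so we may view it as a family of unary predicates. By Lemma~\ref{lem: classical}(3), $\sM_{r+1}$ is a substructure of an elementary extension $(\sM_r^*,w_r^*)$ of $(\sM_r,w_r)$. Put
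$$w_{r+1}(x)=w^*_r(x)\,p_{r+1}(x).$$
By elementarity, $w_r^*$ has the same range as $w_r$, and all pairs are legal under $w_r^*$. Hence all pairs are legal under $w_{r+1}$. Moreover $w_{r+1}(x)=w_r(x)^+$ for $x\in\sM_r$. The union of the ranges of the $w_r$ therefore satisfies (L1) and (L2), and it satisfies (L3) by Lemma~\ref{lem: steady}(3).

Conversely, let $\calL$ be a certificate. An \emph{$r$-structure} is a structure colored by words of $\calL$ of length $r$, in which each element has the atomic type prescribed by its color and each pair of distinct elements yields a legal triple. By (L2), finite $r$-structures can be amalgamated without identifying elements. Let $\sG_r$ be their Fra\"\i ss\'e limit. It is a countable $r$-structure in which every finite $r$-structure extending a finite part of $\sG_r$ embeds over that part. In particular, every countable $r$-structure embeds in $\sG_r$.

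Replacing each color $u$ by $u^+$ turns $\sG_r$ into an $(r+1)$-structure. We may thus assume that $\sG_r\subseteq\sG_{r+1}$, with colors related in this way. Let $F$ be a finite subset of $\sG_{r+1}$. Erasing the last letter of each color makes $F$ an $r$-structure, and restores the colors of $\sG_r$ on $F\cap\sG_r$. So $F$ embeds in $\sG_r$ over $F\cap\sG_r$. Existential formulas therefore pass from $\sG_{r+1}$ down to $\sG_r$, which means that $\sG_r\le_2\sG_{r+1}$ in the original signature.

If $x\in\sG_r$ has color $u$, then every legal triple $(u,\tau,v)$ with $v\in\calL$ is realized by some pair $(x,y)$. By (L3), the $b$-components of the last letters form a $\psi_r$-labeling of $\sG_r$. The $a$-component of the last letter of an element does not change along the chain. By (L3) again, these components form a $\phi$-labeling of the union.
\end{proof}

For $1$-chains, only last letters matter. A \emph{short certificate} is a pair $(L_0,L_1)$ of non-empty sets of profiles such that, for each $i$ modulo $2$ and each $p\in L_i$:
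\begin{itemize}
\item $p^{(i+1)}\in L_{i+1}$;
\item for each $q\in L_i$, some triple $(p,\tau,q)$ is $i$-legal;
\item each demand of $\psi_i$ is met by an $i$-legal triple $(p,\tau,q)$ with $q\in L_i$;
\item each demand of $\phi$ is met by an $(i+1)$-legal triple $(p^{(i+1)},\tau,q)$ with $q\in L_{i+1}$.
\end{itemize}

\begin{prop}\label{prop: short}
A $1$-chain exists if and only if a short certificate exists.
\end{prop}

\begin{proof}
Given the structures of Lemma~\ref{lem: steady}, let $L_i$ be a set which is the range of $p_r$ for infinitely many $r$ of parity $i$. Choose $r<s$, of parities $i$ and $i+1$, such that $p_r$ and $p_s$ have ranges $L_i$ and $L_{i+1}$. Since $p_s(x)=p_r(x)^{(i+1)}$ on $\sM_r$, and $a$-components never change, the four conditions follow from that lemma.

Conversely, let $\sG_r$ be the Fra\"\i ss\'e limit of the finite structures colored by $L_r$ with $r$-legal pairs. As in the previous proof, $\sG_r$ embeds in $\sG_{r+1}$ after the recoloring $p\mapsto p^{(r+1)}$, it satisfies $\psi_r$, and the union satisfies $\phi$.
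\end{proof}

\subsection{Regular certificates}

\begin{prop}\label{prop: regular}
If a certificate exists, then a regular one exists. It is decidable whether a given regular language is a certificate.
\end{prop}

\begin{proof}
Let $\calL$ be a certificate. For an infinite set $S$ of positive integers, let $\calL^S$ consist of the non-empty words obtained from words of $\calL$ by keeping only the positions $2s-1$ and $2s$ with $s\in S$. This operation preserves the parity of positions. By prefix closure, each word of $\calL^S$ comes from a word whose last position is kept.

We claim that $\calL^S$ is a certificate. Prefix closure, (L2) and the first half of (L3) are inherited. For closure under $u\mapsto u^+$, and for the second half of (L3), apply ${}^+$ repeatedly in $\calL$ until the next kept position is reached. This preserves legality and $a$-components, and it produces the right letter since $(p^{(r)})^{(s)}=p^{(s)}$.

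The set of words of length $2q$ in $\calL^S$ depends only on the first $q$ elements of $S$. This defines a finite coloring of the $q$-element sets of integers. By Ramsey's theorem, there are infinite sets $S_1\supseteq S_2\supseteq\cdots$ such that all $q$-element subsets of $S_q$ have the same color $\calK_q$. Let $\calK$ be the set of non-empty prefixes of words in $\bigcup_q\calK_q$. For each $q$, the languages $\calK$ and $\calL^{S_q}$ have the same words of length at most $2q$. Each instance of (L1)--(L3) involves words of bounded length, so $\calK$ is a certificate.

Now read the words of $\calK_q$ as words of length $q$ over pairs of profiles. Deleting a letter from a word of $\calK_{q+1}$ corresponds to deleting an element from a $(q+1)$-element subset of $S_{q+1}$, so the result lies in $\calK_q$. Together with the empty word, $\bigcup_q\calK_q$ is thus closed under taking subwords. It is regular by Higman's lemma \cite{Higman}, and hence so is $\calK$.

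Finally, the relations occurring in (L1)--(L3) are recognized by finite automata that read two words synchronously. Such relations are effectively closed under Boolean operations and projections, so (L1)--(L3) can be tested on a regular language.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: decidable}}

By Lemma~\ref{lem: classical}, $\phi$ is not $\Sigma_1$-separable from $\psi$ if and only if a model of $\psi$ has a substructure satisfying $\phi$. Relativizing $\phi$ to a new non-empty unary predicate turns this into an instance of $\FO^2$-satisfiability.

For $\BS_1$ and $\Sigma_2$, Propositions~\ref{prop: chains} and~\ref{prop: short} reduce the problem to examining finitely many pairs of sets of profiles.

For $\BS_2$ and $\Sigma_3$, we run two procedures in parallel. The first enumerates candidate separators together with first-order proofs of the two required implications. The second enumerates finite automata and tests whether they accept a certificate. By Propositions~\ref{prop: chains}, \ref{prop: certificate} and~\ref{prop: regular}, exactly one of them succeeds.

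The case of $\Pi_n$ follows by exchanging the two sentences. \qed

\section{The undecidable levels}\label{sec: undecidable}

A \emph{domino system} is a finite set $D$ with two relations $H,V\subseteq D\times D$. A \emph{tiling} is a map $t\colon\N\times\N\to D$ such that $(t(i,j),t(i+1,j))\in H$ and $(t(i,j),t(i,j+1))\in V$ for all $i,j$. The existence of a tiling is undecidable \cite{Berger}. By K\"onig's lemma, a tiling exists as soon as arbitrarily large squares can be tiled.

\begin{thm}\label{thm: reduction}
Given $m\ge3$ and a domino system, one can compute an $\FO^2$-sentence $\chi$ in $\Sigma_{m+1}$ such that:
\begin{enumerate}[\rm(1)]
\item if there is no tiling, then $\chi$ is in $\BS_m$;
\item if there is a tiling, then $\chi$ is not in $\Pi_{m+1}$.
\end{enumerate}
\end{thm}

\subsection{Switches and kings}

Let $E$ be a binary symbol. Define $\Sigma_k$-formulas $\delta_k$ in $\FO^2$ by
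$$\delta_1(x)=\exists y\,E(x,y),\qquad \delta_{k+1}(x)=\exists y\,\bigl(E(x,y)\wedge\neg\delta_k(y)\bigr).$$
The \emph{switches} are the names $\Dead$, $\Brk$, $\Open$, $P_+$, $Q_+$, $P_-$, $Q_-$ and $R_d$ ($d\in D$). Each switch $W$ comes with a binary symbol $E_W$, and $W(x)$ abbreviates the $\Sigma_{m-1}$-formula $\exists y\,(E_W(x,y)\wedge\delta_{m-1}(y))$.

The signature also contains a unary symbol $\Odd$ and binary symbols $S$, $\sqsubseteq$, $\Own$ and $T^p_d$ ($p\in\{0,1\}$, $d\in D$). Nothing is assumed about their interpretation. An element is \emph{odd}, or of parity $1$, if it satisfies $\Odd$. Otherwise it is \emph{even}, or of parity $0$. If $S(x,y)$ holds, then $y$ is a \emph{successor} of $x$ and $x$ is a \emph{predecessor} of $y$. If $\Own(x,z)$ holds, then $z$ is an \emph{owner} of $x$. For $\epsilon\in\{+,-\}$, identified with $\pm1$, we use the abbreviations
\begin{align*}
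x\sqsubset y&\quad\text{for}\quad x\sqsubseteq y\wedge\neg(y\sqsubseteq x),\\
\Live(x)&\quad\text{for}\quad x\sqsubseteq x\wedge\neg\Dead(x),\\
F_\epsilon(x)&\quad\text{for}\quad P_\epsilon(x)\wedge\neg Q_\epsilon(x).
\end{align*}

Let $C(z)$ be the conjunction of the following conditions. In (C2)--(C10), the elements $x,y$ and the indices $p,d,e,\epsilon$ are universally quantified unless stated otherwise.
\begin{enumerate}[(C1)]
\item Some even element owned by $z$ satisfies $\Open$.
\item If $x$ is even, satisfies $\Open$ and has an owner $\sqsubset z$, then $x$ has an odd successor owned by $z$.
\item If $x$ is odd, has an owner $\sqsupset z$ and has a predecessor with an owner $\sqsubset z$, then $x$ has an even successor which is owned by $z$ and satisfies $\Open$.
\item If $S(x,y)$, and $x$ has parity $p$ and is owned by $z$, then $T^p_d(y,z)$ for some $d$.
\item If $S(x,y)$ and $T^p_d(x,z)$, then $T^p_e(y,z)$ for some $e$ with $(d,e)\in V$.
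\item If $S(x,y)$, and $x$ is odd and owned by $z$, then $\Brk(y)$.
\item If $T^1_d(x,z)$, then $R_d(x)$, and every successor of $x$ satisfies $\Open$.
\item Suppose that $\Brk(x)$. If $z$ owns $x$, then $F_+(x)$. If $z$ owns a predecessor of a predecessor of $x$, then $F_-(x)$.
\item If $F_\epsilon(x)$, $S(x,y)$, $\Open(y)$ and $T^0_e(y,z)$, then $F_\epsilon(y)$.
\item Suppose that $R_d(x)$ and $T^0_e(x,z)$. If $F_+(x)$, then $(d,e)\in H$. If $F_-(x)$, then $(e,d)\in H$.
\end{enumerate}

Informally, (C1)--(C3) build an $S$-path $x_0,x_1,\ldots$ with owners $z_0,z_1,\ldots$, and the tile at $(i,j)$ is written on the pair $(x_j,z_i)$. Conditions (C4) and (C5) check vertical neighbors. For odd $i$, (C6) and (C7) copy column $i$ into switches. Conditions (C8)--(C10) compare this copy with an adjacent column.

Let $\mathcal R$ consist of $\sqsubseteq$, $\Own$ and the $T^p_d$. Write $y\sim z$ for the statement that $R(x,y)\leftrightarrow R(x,z)$ and $R(y,x)\leftrightarrow R(z,x)$ for all $x$ and all $R\in\mathcal R$. Put
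\begin{align*}
\Top(z)&=\Live(z)\wedge\forall y\,(\Live(y)\to y\sqsubseteq z),\\
\King(z)&=\Top(z)\wedge\forall y\,(\Live(y)\wedge z\sqsubseteq y\to y\sim z)\wedge C(z).
\end{align*}
Since switches are $\Sigma_{m-1}$ and $m\ge3$, the formula $\King(z)$ is in $\Pi_m$. An element satisfying it is a \emph{king}.

\begin{lem}\label{lem: two variables}
The $\Sigma_{m+1}$-sentence $\exists z\,\King(z)$ is effectively equivalent to an $\FO^2$-sentence $\chi$.
\end{lem}

\begin{proof}
The formula $\Top$ can be written in $\FO^2$. For $R\in\mathcal R$, let
$$R'(x)=\exists y\,(\Top(y)\wedge R(x,y)),\qquad R''(x)=\exists y\,(\Top(y)\wedge R(y,x)).$$
The formula $C(z)$ can be written with bound variables $x,y$ only, and $z$ occurs only in $\mathcal R$-atoms whose other argument is $x$ or $y$. Replacing these atoms by the corresponding formulas $R'$ or $R''$ gives an $\FO^2$-sentence $C'$. Let $\chi$ be the conjunction of $\exists y\,\Top(y)$, of $C'$, and of
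$$\forall y\Bigl(\Live(y)\wedge{\sqsubseteq''}(y)\to\forall x\bigwedge_{R\in\mathcal R}\bigl(R(x,y)\leftrightarrow R'(x)\bigr)\wedge\bigl(R(y,x)\leftrightarrow R''(x)\bigr)\Bigr).$$

If $z$ is a king, then every $y$ satisfying $\Top$ has $z\sqsubseteq y$, so $y\sim z$. Then $R'(x)$ and $R''(x)$ are equivalent to $R(x,z)$ and $R(z,x)$, and $\chi$ holds. Conversely, assume $\chi$ and let $z$ satisfy $\Top$. Since $z\sqsubseteq z$, the displayed sentence applies to $z$ and gives the same equivalences. It follows that $z$ is a king.
\end{proof}

\subsection{From changes of king to tilings}

\begin{prop}\label{prop: upper}
If $\chi$ is not in $\BS_m$, then there is a tiling.
\end{prop}

\begin{proof}
By Lemma~\ref{lem: classical}(1), there are $\sA\models\neg\chi$ and $\sB\models\chi$ satisfying the same $\Sigma_m$-sentences. For $\sM,\sM'\equiv\sB$, write $\sM\lhd\sM'$ if $\sM\le_m\sA'\le_m\sM'$ for some $\sA'\equiv\sA$. This relation is transitive. By Lemma~\ref{lem: classical}(2), each $\sM\equiv\sB$ has an extension $\sM'\rhd\sM$.

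Suppose that $\sM\lhd\sM'$, and let $z,z'$ be kings of $\sM,\sM'$. We claim that $z\sqsubset z'$. Indeed, $\Live$ is a $\Pi_{m-1}$-formula, so $z$ satisfies it in $\sM'$, and $z\sqsubseteq z'$. If also $z'\sqsubseteq z$, then $z\sim z'$ in $\sM'$, so $z$ is a king of $\sM'$. As $\King$ is in $\Pi_m$, it would be a king of $\sA'$, which has none.

\medskip\noindent\textit{Construction of a path.}\enspace
We build structures $\sM_0\le_{m-1}\sM_1\le_{m-1}\cdots$, all elementarily equivalent to $\sB$, with a king $z_j$ of $\sM_j$ and an element $x_j\in\sM_j$ owned by $z_j$. The element $x_j$ has the parity of $j$, it is a successor of $x_{j-1}$ if $j>0$, and it satisfies $\Open$ in $\sM_j$ if $j$ is even.

Start with $\sM_0=\sB$ and use (C1). Now let $i$ be odd, and suppose that the construction has reached $i-1$. Choose
$$\sM_{i-1}\lhd\sN_i\lhd\sM_i,$$
a king $z_{i+1}$ of $\sN_i$, and a king $z_i$ of $\sM_i$. By the claim, we have $z_{i-1}\sqsubset z_{i+1}\sqsubset z_i$ and $z_{i-1}\sqsubset z_i$. The formula $\Open(x_{i-1})$ still holds in $\sM_i$, so (C2) for $z_i$ provides $x_i$. By Lemma~\ref{lem: classical}(3), there is $\sM_{i+1}$ with
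$$\sM_i\le_{m-1}\sM_{i+1}\quad\text{and}\quad\sN_i\prec\sM_{i+1}.$$
In $\sM_{i+1}$, the element $z_{i+1}$ is a king again, and (C3) provides $x_{i+1}$.

\medskip\noindent\textit{Vertical constraints.}\enspace
Let $\sM$ be the union of the $\sM_j$, so that $\sM_j\le_{m-1}\sM$. Conditions (C4) and (C5) are $\Pi_1$, and $m-1\ge2$. They therefore hold in $\sM$ for every $z_i$. So we can choose tiles $t(i,j)$ for all $j>i$ such that $T^{i\bmod2}_{t(i,j)}(x_j,z_i)$ holds and $(t(i,j),t(i,j+1))\in V$.

\medskip\noindent\textit{Horizontal constraints.}\enspace
Fix an odd $i$ and $\epsilon\in\{+,-\}$. We restore $z_i$, and then $z_{i+\epsilon}$. Since $\sM_i\le_{m-1}\sM$, Lemma~\ref{lem: classical}(3) gives an extension $\sV$ of $\sM$ with $\sM_i\prec\sV$. There $z_i$ is a king, so (C6) and (C7) show that $\sV$ satisfies
\begin{equation}\label{eq: stored}
\Brk(x_{i+1}),\qquad R_{t(i,j)}(x_j)\ \ (j>i),\qquad\Open(x_j)\ \ (j>i+1).
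\end{equation}
Let $\sN$ be $\sN_i$ if $\epsilon=+$, and $\sM_{i-1}$ if $\epsilon=-$. Then $z_{i+\epsilon}$ is a king of $\sN$, and $\sN\le_m\sM_i\prec\sV$. By Lemma~\ref{lem: classical}(3) again, there is $\sW$ with $\sV\le_{m-1}\sW$ and $\sN\prec\sW$.

In $\sW$, the element $z_{i+\epsilon}$ is a king. The formulas (\ref{eq: stored}) remain true there, because they are in $\Sigma_{m-1}$. By (C8) and (C9), $F_\epsilon(x_j)$ holds in $\sW$ for every $j>i$. Applying (C10) for the two values of $\epsilon$, we obtain
$$(t(i-1,j),t(i,j))\in H\quad\text{and}\quad(t(i,j),t(i+1,j))\in H\qquad(j\ge i+2).$$
Thus $t$ tiles the square $\{0,\ldots,n\}\times\{n+2,\ldots,2n+2\}$ for every $n$.
\end{proof}

\subsection{Setting switches with trees}

We define countable trees $G_k^0\subseteq G_k^1$, with $E$-edges directed away from the root. The tree $G_1^0$ is a single vertex, and $G_1^1$ is obtained by giving it a child. The root of $G_{k+1}^0$ carries infinitely many subtrees $G_k^1$, and $G_{k+1}^1$ is obtained by adding one subtree $G_k^0$ under the root. By induction, $\delta_k$ holds at the root of $G_k^1$ and fails at the root of $G_k^0$. A copy of a tree in a structure is \emph{pendant} if its vertices other than the root take part in no relation apart from the edges of the tree.

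\begin{lem}\label{lem: trees}
Let $\sN$ be obtained from a countable structure $\sM$ by enlarging some pairwise disjoint pendant copies of $G_k^0$ to copies of $G_k^1$. Then $\sM\le_k\sN$.
\end{lem}

\begin{proof}
This is clear for $k=1$. Assume it for $k$, and let $\sM\subseteq\sN$ be as in the statement for $k+1$. Enlarge each of the added copies of $G_k^0$ to $G_k^1$. This gives $\sM'$ with $\sN\le_k\sM'$. The structure $\sM'$ differs from $\sM$ by one more subtree $G_k^1$ under some roots, each of which already had infinitely many. So each finite subset of $\sM$ is fixed pointwise by an isomorphism from $\sM$ to $\sM'$, and $\sM\prec\sM'$. A $\Pi_k$-formula with parameters true in $\sM$ is therefore true in $\sM'$, and hence in $\sN$. It follows that $\sM\le_{k+1}\sN$.
\end{proof}

Let $\sU$ be a countable structure for the symbols $\Odd$, $S$ and those of $\mathcal R$. A \emph{bit} is an expression $W(u)$, where $W$ is a switch and $u\in\sU$. Given a set $X$ of bits, we form a structure $\sU[X]$ as follows. For each bit $W(u)$, attach to $u$, by an $E_W$-edge to its root, a new copy of $G^1_{m-1}$ if the bit is in $X$, and of $G^0_{m-1}$ otherwise. The switch formulas true in $\sU[X]$ are exactly the bits of $X$.

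We regard all these structures as substructures of the one in which every bit is set. For a tuple $\bar a$ of this largest structure, there is a finite set $\supp(\bar a)$ such that $\bar a$ lies in $\sU[X]$ if and only if $\supp(\bar a)\subseteq X$.

\begin{cor}\label{cor: finite character}
Let $\eta$ be a $\Sigma_{m-1}$-formula and let $\supp(\bar a)\subseteq X$. If $\sU[X]\models\eta(\bar a)$, then there is a finite $X_0\subseteq X$ such that $\sU[X']\models\eta(\bar a)$ for all $X'\supseteq X_0$.
\end{cor}

\begin{proof}
Write $\eta=\exists\bar y\,\eta'$ with $\eta'\in\Pi_{m-2}$, take witnesses $\bar b$, and let $X_0=\supp(\bar a\bar b)$. By Lemma~\ref{lem: trees}, $\eta'(\bar a,\bar b)$ has the same value in $\sU[X]$, $\sU[X_0]$ and $\sU[X']$.
\end{proof}

\subsection{From a tiling to models of $\chi$}\label{sec: models}

We now fix a tiling $t$. A \emph{node} is a finite sequence of natural numbers. Nodes form a tree under the prefix order $\sqsubseteq$, in which every node has infinitely many children. A \emph{thread of height $j$} is a sequence
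$$x=\bigl((z_0,n_0),\ldots,(z_j,n_j)\bigr)$$
of nodes paired with natural numbers, such that for each odd $i\le j$:
\begin{itemize}
\item $z_{i-1}\sqsubset z_i$;
\item if $i+1\le j$, then $z_{i-1}\sqsubset z_{i+1}\sqsubset z_i$; the child of $z_{i+1}$ which is a prefix of $z_i$ is then called the \emph{gate} $g_i$;
\item if $i+2\le j$, then $g_i$ is not a prefix of $z_{i+2}$.
\end{itemize}
The numbers $n_l$ only serve to provide infinitely many copies of each extension. The nodes of even index increase strictly. If $i$ is odd and $l\ge i+2$, then $z_l$ extends a child of $z_{i+1}$ other than $g_i$. It follows that the nodes of a thread are pairwise distinct, and that its gates are pairwise incomparable.

Let $\sU$ consist of all nodes and threads. The symbol $\sqsubseteq$ is the prefix order on nodes, and $S$ links each thread to its extensions by one entry. A thread $x$ as above has the parity of $j$, and $z_j$ is its only owner. For each $i<j$, we let $T^{i\bmod2}_{t(i,j)}(x,z_i)$ hold. There are no other relations.

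Let $\calE$ be the set of threads of even height at least $2$. For a node $z$ and a set $\Phi\subseteq\calE$, let $X(z,\Phi)$ consist of the following bits.
\begin{itemize}
\item $\Dead(u)$ for each node $u$ that is not a prefix of $z$.
\item $\Brk(x)$ for each $x\in\Phi$, and $\Open(x)$ for each thread $x\notin\Phi$.
\item For each thread $x$ of height $j$ that has a prefix in $\Phi$ (possibly $x$ itself), the longest one being of height $i+1$:
\begin{itemize}
\item the bit $R_{t(i,j)}(x)$;
\item the bit $Q_\epsilon(x)$, if $z_{i+\epsilon}\not\sqsubseteq z$;
\item the bit $P_\epsilon(x)$, if $z_l\not\sqsubseteq z$ for all even $l$ with $i+\epsilon<l\le j$.
\end{itemize}
\end{itemize}
In the last case, the definition has the following consequence in $\sU[X(z,\Phi)]$:
\begin{equation}\label{eq: flag}
\text{if $z=z_l$ with $l\le j$ even, then $F_\epsilon(x)$ holds if and only if $l=i+\epsilon$.}
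\end{equation}

We give $2^\calE$ the product topology. A \emph{cylinder} is a subset defined by prescribing the membership of finitely many threads. For fixed $z$, the presence of a given bit in $X(z,\Phi)$ depends on finitely many such memberships.

A thread of $\calE$ is \emph{bound by $z$} if one of its gates $g_i$ is a prefix of $z$. This gate is then unique. Let $Y_z$ be the set of those $\Phi$ such that each thread bound by $z$, through its gate $g_i$, belongs to $\Phi$ exactly when its height is $i+1$. The other threads are unconstrained, so $Y_z$ is non-empty and compact. Moreover,
\begin{equation}\label{eq: monotone}
z\sqsubseteq z'\quad\text{implies}\quad Y_{z'}\subseteq Y_z\ \text{ and }\ X(z',\Phi)\subseteq X(z,\Phi).
\end{equation}

\begin{lem}\label{lem: generic}
For each node $z$, the sets $\Phi$ such that $z$ is a king of $\sU[X(z,\Phi)]$ are comeager in $Y_z$.
\end{lem}

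\begin{proof}
Let $\Phi\in Y_z$. The elements satisfying $\Live$ are the prefixes of $z$, so only $C(z)$ needs checking. Threads of height $0$ witness (C1). Conditions (C4) and (C5) hold by the definition of $\sU$.

For (C2), let $x\notin\Phi$ have even height $j$, with $z_j\sqsubset z$. If $j\ge2$, then $g_{j-1}$ is not a prefix of $z$, as otherwise $x$ would be in $\Phi$. So appending $(z,0)$ to $x$ gives a thread, which is the required successor.

For (C6) and (C7), let $x$ have height $j$, and suppose that $z=z_i$ for an odd $i<j$. Then $g_i\sqsubseteq z$. Hence the prefix of $x$ of height $i+1$ is in $\Phi$, and no proper extension of this prefix is in $\Phi$. Both conditions follow.

Condition (C8) is an instance of (\ref{eq: flag}) with $j=i+1$. In (C9), $z$ is a node of even index of $x$, and the threads $x$ and $y$ have the same longest prefix in $\Phi$. So (\ref{eq: flag}) applies to both with the same $i$. In (C10), if $F_\epsilon(x)$ holds, then $z=z_{i+\epsilon}$ by (\ref{eq: flag}). Thus $d=t(i,j)$ and $e=t(i+\epsilon,j)$, and the condition holds because $t$ is a tiling.

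There remains (C3). Let $x$ have odd height $j$, with $z_{j-1}\sqsubset z\sqsubset z_j$. For every $n$, appending $(z,n)$ to $x$ gives a thread. It is not bound by $z$: its last gate is a child of $z$, and its earlier gates are not prefixes of its last node $z$. The sets $\Phi$ omitting at least one of these infinitely many threads form a dense open subset of $Y_z$, on which (C3) holds for $x$. We conclude since there are countably many $x$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm: reduction}}

Statement (1) is Proposition~\ref{prop: upper}. For (2), we keep the notation of Section~\ref{sec: models}. Suppose that $\chi$ is equivalent to $\forall\bar x\,\exists\bar y\,\theta(\bar x,\bar y)$, with $\theta\in\Pi_{m-1}$. We construct a model of this sentence that has no king.

A \emph{state} is a triple $(z,O,J)$, where $z$ is a node, $O$ is a cylinder that meets $Y_z$, and $J$ is a finite set of bits contained in $X(z,\Phi)$ for every $\Phi\in O$. We start with any node, the whole space and $J=\emptyset$. We enumerate the countably many tuples $\bar a$, of the length of $\bar x$, in the structure where every bit is set. Each of them is treated in two steps.

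\medskip\noindent\textit{First step: securing a witness.}\enspace
Shrink $O$, keeping $O\cap Y_z$ non-empty, so that the inclusion $\supp(\bar a)\subseteq X(z,\Phi)$ holds for all $\Phi\in O$ or for none. In the latter case we say that $\bar a$ is discarded, and go to the second step.

Otherwise, for each tuple $\bar b$, let $Z_{\bar b}$ be the set of $\Phi\in O\cap Y_z$ such that $\sU[X(z,\Phi)]$ contains $\bar b$ and satisfies $\theta(\bar a,\bar b)$. By Lemma~\ref{lem: generic}, these countably many sets cover a comeager part of $O\cap Y_z$. By Baire's theorem, we can shrink $O$ so that some $Z_{\bar b}$ is dense in the non-empty set $O\cap Y_z$. Shrinking $O$ further around a point of $Z_{\bar b}$, we ensure that $\supp(\bar a\bar b)\subseteq X(z,\Phi)$ for all $\Phi\in O$. We add $\supp(\bar a\bar b)$ to $J$. Then
\begin{equation}\label{eq: secured}
\sU[X]\models\theta(\bar a,\bar b)\quad\text{whenever }\Phi\in O\cap Y_z\text{ and }J\subseteq X\subseteq X(z,\Phi).
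\end{equation}
Indeed, suppose that $\sU[X]$ satisfies the $\Sigma_{m-1}$-formula $\neg\theta(\bar a,\bar b)$, and take a finite $X_0\subseteq X$ as in Corollary~\ref{cor: finite character}. The sets $\Phi'$ with $X_0\subseteq X(z,\Phi')$ form a neighborhood of $\Phi$, so one of them lies in $Z_{\bar b}$. Then $\sU[X(z,\Phi')]$ satisfies both $\theta(\bar a,\bar b)$ and its negation, which is absurd.

\medskip\noindent\textit{Second step: changing the king.}\enspace
Finitely many nodes and threads are mentioned in $J$ and in the definition of $O$. Choose a child $z'$ of $z$ different from these nodes, and from the nodes and gates of these threads. The only prefix of $z'$ that is not a prefix of $z$ is $z'$ itself. So $J\subseteq X(z',\Phi)$ for all $\Phi\in O$. Moreover, $Y_{z'}$ and $Y_z$ impose the same constraints on the threads defining $O$, so $O$ meets $Y_{z'}$. We continue with the state $(z',O,J)$.

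\medskip
Let $(z^s,O^s,J^s)$, $s\in\N$, be the successive states. By (\ref{eq: monotone}), the non-empty compact sets $O^s\cap Y_{z^s}$ decrease, so they have a common point $\Phi$. The sets $X(z^s,\Phi)$ decrease too. Their intersection $X$ contains every $J^s$.

A tuple $\bar a$ of $\sU[X]$ was not discarded, since $\supp(\bar a)\subseteq X(z^s,\Phi)$ for all $s$. By (\ref{eq: secured}), it has a witness in $\sU[X]$. Thus $\sU[X]\models\forall\bar x\,\exists\bar y\,\theta$. On the other hand, the elements satisfying $\Live$ in $\sU[X]$ are the prefixes of the nodes $z^s$. They form an infinite branch, which has no greatest element, so $\sU[X]$ has no king. This contradiction proves the theorem. \qed

\section{Consequences}

We can now state the classification announced in the introduction.

\begin{thm}\label{thm: main}
Let $n\ge1$. For $\FO^2$-sentences without equality, on arbitrary relational structures:
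\begin{enumerate}[\rm(1)]
\item membership in each of $\Sigma_n$, $\Pi_n$ and $\Delta_n$ is decidable if and only if $n\le3$;
\item membership in $\BS_n$ is decidable if and only if $n\le2$.
\end{enumerate}
For $\Sigma_n$, $\Pi_n$ and $\BS_n$, the same holds for separation.
\end{thm}

\begin{proof}
The decidable cases follow from Theorem~\ref{thm: decidable}. For $m\ge3$, we have $\BS_m\subseteq\Delta_{m+1}\subseteq\Pi_{m+1}$. So the sentence $\chi$ of Theorem~\ref{thm: reduction} belongs to any one of these three classes if and only if there is no tiling. For $\Sigma_{m+1}$, use $\neg\chi$.
\end{proof}

\begin{cor}
The least number of quantifier blocks in a prenex sentence equivalent to a given $\FO^2$-sentence is not computable.
\end{cor}

\begin{proof}
Let $\chi$ be given by Theorem~\ref{thm: reduction} for $m=3$, and let $\tilde\chi$ be a copy of $\chi$ over a disjoint signature. Relativize them to new unary predicates $A$ and $\tilde A$. Let $\xi$ state that both predicates are non-empty, that $\chi$ holds in $A$, and that $\tilde\chi$ fails in $\tilde A$.

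If there is no tiling, then $\xi\in\BS_3$, so four blocks suffice. Suppose that there is a tiling. Then $\chi$ and $\neg\chi$ are both satisfiable, and they have finite models \cite{Mortimer}. Fix a finite model of $\neg\tilde\chi$ as the part $\tilde A$, disjoint from the part $A$. Quantification over this fixed part can be expanded into finite conjunctions and disjunctions, without raising the level. So $\xi\in\Pi_4$ would imply $\chi\in\Pi_4$. Symmetrically, $\xi\in\Sigma_4$ would imply $\neg\chi\in\Sigma_4$. Both are false, so $\xi$ needs at least five blocks.
\end{proof}

On the positive side, the Chang--\L o\'s--Suszko theorem \cite{CK} identifies $\Pi_2$ with preservation under unions of chains, which gives the following statement.

\begin{cor}
It is decidable whether an $\FO^2$-sentence without equality is preserved under unions of chains.
\end{cor}

\subsection*{Conclusion}

On finite words with their order, every two-variable property lies in $\Delta_2$. On arbitrary structures, two-variable properties need arbitrarily many alternations. One can recognize those in $\Sigma_3$ or $\Pi_3$, and no higher level can be recognized.

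Three questions remain open. The first is whether Theorem~\ref{thm: decidable} extends to input sentences with equality: our certificates duplicate elements, which equality can forbid. The second is what happens when equivalence is required on finite structures only, since both halves of our proof use infinite models. The third is suggested by \cite{KW}. The gap in Theorem~\ref{thm: reduction} is a single level, so it does not rule out an algorithm that finds the level of an $\FO^2$-sentence up to a bounded error.

\end{document}
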